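\documentclass[english,aps,prl,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\begin{document}
\title{Nonequilibrium entropy from snapshots and response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A density estimator trained on snapshots of a many-body system overestimates the entropy, and out of equilibrium there is rarely an exact solution to reveal by how much. We prove that in kinetic ferromagnets this bias is controlled by linear response. At any positive temperature, under any bounded drive and at any time, the information shared between regions is at most an explicit constant times their cross-susceptibility. This requires neither detailed balance nor rapid mixing, and it supplies a measurable lower bound on the entropy. We then show that the bias of the best estimator on blocks of side $r$, averaged over a static probe field, is $O(1/\ln r)$ uniformly in time and system size, and that this power of the logarithm is optimal. For an initially polarized, macroscopic Ising ferromagnet in an oscillating field, convergence holds without any averaging, at all parameters, including those of the dynamical phase transition.
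\end{abstract}
\maketitle

\paragraph{}

Entropy remains well defined far from equilibrium, and it is increasingly used to detect order and transitions in driven matter \cite{DiamantAriel}. It is also unusually hard to measure, since it is not the average of any known function of the configuration. Gelman and Cohen proposed learning that function from snapshots with an autoregressive image model \cite{GelmanCohen}. They tested the method against the exact equilibrium entropy of the Ising model, and then used it to obtain entropic limit cycles in an oscillating field. In this second application its accuracy is unknown.

The difficulty is the following. If configurations $x$ have distribution $P$ and entropy $S$, a normalized model $q$ yields
\begin{equation}
-\langle\ln q(x)\rangle=S+D(P\Vert q),\label{eq:cross}
\end{equation}
where $D\geq0$ is the Kullback--Leibler divergence. A plateau in the left-hand side does not show that $D$ is small. Distant regions might share information that the model cannot see, and noisy local rules can in fact protect a finite density of information indefinitely \cite{Gacs}. Snapshots alone cannot exclude this: no distribution-free, high-confidence lower bound on $S$ from $n$ samples exceeds $O(\ln n)$ \cite{McAllester}. Some physical input is needed.

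\paragraph{}

Compression \cite{Martiniani,Avinery}, correlation functions \cite{ArielDiamant} and kinetic coefficients \cite{Sorkin} also bound $S$ from above, while other learning methods give point estimates \cite{Nir,Rauscher}. Two-sided bounds are known for equilibrium states, where they rely on the spatial Markov property \cite{Schlijper}, which driving can destroy \cite{ChenGrover}. They are also known when a joint density of observed and hidden variables can be evaluated \cite{Saad}, which here would involve the rates and the entire history. Shared information obeys an area law in equilibrium \cite{Wolf}, and up to logarithms in certain rapidly mixing steady states \cite{Kastoryano,Brandao}. Rapid mixing, however, fails in ordered phases and at critical points. The retention of externally written data by undriven Ising dynamics was studied in Ref.~\cite{Goldfeld}. We know of no earlier bound on the bias in Eq.~\eqref{eq:cross} that covers driven ferromagnets at all temperatures and times.

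\paragraph{Driven ferromagnets.}

Consider $N=L^{2}$ spins $x_{j}=\pm1$ on a torus, evolving in continuous time from any fixed configuration. Spin $j$ flips, taking $x$ to $x^{j}$, at the rate
\begin{equation}
w_{j}(x,t)=c_{j}(x,t)\,e^{-\theta_{j}x_{j}},\qquad|\theta_{j}|\leq1.\label{eq:rates}
\end{equation}
The $c_{j}$ define the model and are piecewise continuous in time. The static probe $\theta_{j}$ changes the ratio of forward and backward rates exactly as a magnetic field $T\theta_{j}$ does. We make three assumptions:

(i) $c_{j}$ depends only on $x_{j}$ and its $z$ neighbors, with $z=4$, or $z=8$ if diagonal neighbors are included.

(ii) Raising a neighbor never slows an upward flip and never speeds up a downward flip.

(iii) In a suitable unit of time, $a\leq w_{j}\leq1$ for some $a>0$.

The rates may otherwise vary arbitrarily in space and time, so disorder and nonreciprocal couplings are allowed. A random initial state can be included by adding a preparation stage to the protocol. For the Ising model with coupling $J$, temperature $T$ and field $H\sin\omega t$, both Glauber and Metropolis rates satisfy the assumptions with $\ln(1/a)\leq3+2(4J+H)/T$.

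The response to the probe is
\begin{equation}
\chi_{ij}(t)=\frac{\partial\langle x_{i}(t)\rangle}{\partial\theta_{j}},\qquad\chi(t)=\frac{1}{N}\sum_{ij}\chi_{ij}(t),
\end{equation}
evaluated at a uniform value $\theta_{j}=\theta$. Thus $\chi=\partial_{\theta}\langle m\rangle$, where $m$ is the magnetization per spin. We set $\chi=0$ at negative times.

\paragraph{Bias from response.}

Divide the lattice into regions $A$, with entropies $S_{A}$ at time $t$. The best model that treats them as independent has bias
\begin{equation}
\Delta=\sum_{A}S_{A}-S.
\end{equation}
For two regions this is their mutual information. For $r\times r$ blocks, with $r\geq2$ dividing $L$, we write $b_{r}=\Delta/N$. The product of block distributions is an autoregressive model in which each spin depends only on earlier spins of its own block. Therefore $b_{r}$ also bounds the bias per spin of the best autoregressive model with a receptive field of radius $r$.

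We establish three results. First, for every partition,
\begin{equation}
\Delta\leq\frac{K}{2}\,\chi_{\times},\qquad K=7+4(z+1)\ln\frac{1}{a},\label{eq:main1}
\end{equation}
where $\chi_{\times}$ is the sum of $\chi_{ij}(t)$ over ordered pairs of sites in different regions. For the Ising model, $K$ grows only linearly with $1/T$.

Second, let $s=\lfloor r^{1/3}\rfloor$ and $\bar{\chi}=s^{-1}\sum_{k=1}^{s}\chi(t-k)$. Then
\begin{equation}
b_{r}\leq C\left(\frac{\bar{\chi}}{\ln r}+r^{-1/3}\right).\label{eq:main2}
\end{equation}
Here and below $C$ denotes a constant that depends only on $a$, and may change from line to line. This bound involves only the global susceptibility. Since $\int\chi\,\mathrm{d}\theta\leq2$ at every time, it implies
\begin{equation}
\int_{-1}^{1}b_{r}(\theta)\,\mathrm{d}\theta\leq\frac{C}{\ln r}\label{eq:main3}
\end{equation}
for every size, time, drive and initial configuration. No assumption about the phase or the relaxation of the system is involved.

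Third, the power of the logarithm is optimal. For every $\alpha>1$ there are $a,c>0$ such that, for infinitely many $r$, some system obeying (i)--(iii) reaches a state with
\begin{equation}
b_{r}(\theta)\geq\frac{c}{(\ln r)^{\alpha}}\quad\text{for all }|\theta|\leq1.\label{eq:main4}
\end{equation}

\paragraph{Two-sided estimates.}

Take $n$ independent snapshots $x^{(k)}$, and let $\hat{S}_{A}$ be the entropy of their histogram in region $A$. For any model $q$ trained on other data, define
\begin{equation}
S_{-}=\sum_{A}\hat{S}_{A}-\frac{K}{2}\chi_{\times},\quad S_{+}=-\frac{1}{n}\sum_{k}\ln q(x^{(k)}).
\end{equation}
Concavity gives $\langle\hat{S}_{A}\rangle\leq S_{A}$. Hence Eqs.~\eqref{eq:cross} and \eqref{eq:main1} give, for every $n$,
\begin{equation}
\langle S_{-}\rangle\leq S\leq\langle S_{+}\rangle.\label{eq:bracket}
\end{equation}
The upper bound is the estimator of Ref.~\cite{GelmanCohen}. The lower bound needs no trajectories, and no knowledge of the rates beyond (i)--(iii).

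For $r\times r$ blocks, let $q$ be a product of histograms from $n$ further snapshots, with one count added to each bin. The mean width of Eq.~\eqref{eq:bracket} per spin is then at most
\begin{equation}
\frac{K\chi_{\times}}{2N}+\frac{2}{r^{2}}\ln\left(1+\frac{2^{r^{2}}}{n}\right).\label{eq:width}
\end{equation}
Indeed, the logarithm bounds $S_{A}-\langle\hat{S}_{A}\rangle$ \cite{Paninski}. It also bounds the mean excess loss of each smoothed histogram, by Jensen's inequality, because the count $k$ in a bin of probability $p$ obeys $\langle1/(k+1)\rangle\leq1/[(n+1)p]$. The sampling term depends on neither $L$ nor $t$.

In a translation-invariant ensemble, at most a fraction $|v|_{1}/r$ of the pairs with separation $v$ lie in different blocks. Equation~\eqref{eq:main1} then gives
\begin{equation}
b_{r}\leq\frac{K}{2r}\sum_{v}|v|_{1}\,\chi_{0v}.
\end{equation}
A bounded first moment of the response thus implies an area law, with no logarithmic correction. We now derive these results.

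\paragraph{Entropy from single flips.}

We first assign the entropy to individual flips, in the spirit of information identities for Poisson channels \cite{Atar}. Fix $t$. Let $p_{A}$ be the distribution of the spins in $A$ at time $t$, given the configuration $x$ at time $\tau<t$. Let $p_{A}^{j}$ be the same distribution given $x^{j}$. The conditional entropy
\begin{equation}
F(\tau)=\sum_{x}P_{\tau}(x)\,S[p_{A}]
\end{equation}
satisfies $F(0)=S_{A}$ and $F(t)=0$. The master equation for $P_{\tau}$ and the backward equation $\partial_{\tau}p_{A}=-\sum_{j}w_{j}(p_{A}^{j}-p_{A})$ give
\begin{equation}
\begin{aligned}F' & =\sum_{x,j}P_{\tau}w_{j}\Big\{ S[p_{A}^{j}]-S[p_{A}]+\sum(p_{A}^{j}-p_{A})\ln p_{A}\Big\}\\
 & =-\sum_{x,j}P_{\tau}w_{j}\,D(p_{A}^{j}\Vert p_{A}).
\end{aligned}
\end{equation}
Write $\int\mathrm{d}\mu$ for $\int_{0}^{t}\mathrm{d}\tau\sum_{x,j}P_{\tau}(x)w_{j}(x,\tau)$, which is a sum over flips. Then $S_{A}=\int\mathrm{d}\mu\,D(p_{A}^{j}\Vert p_{A})$.

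The same identity holds for the whole lattice. Discarding spins cannot increase a divergence, so the whole-lattice integrand is at least that of the region containing $j$. Subtracting,
\begin{equation}
\Delta\leq\int\mathrm{d}\mu\sum_{A\not\ni j}D(p_{A}^{j}\Vert p_{A}).\label{eq:flips}
\end{equation}

\paragraph{A bound on likelihood ratios.}

We next show that for $j\notin A$, and for every outcome in $A$,
\begin{equation}
p_{A}^{j}\leq e^{K-1}p_{A}.\label{eq:ratio}
\end{equation}
Put $\lambda=\ln(1/a)$ and $u_{0}=e^{-3}a^{2z+1}$, and let $u=\min(u_{0},t-\tau)$. Let $Q(x,y)$ be the probability of going from $x$ to $y$ during $[\tau,\tau+u]$. It is an integral over flip times, with weight equal to the product of the rates of all flips times $\exp(-\int\sum_{k}w_{k})$.

Suppose that $j$ flips $n_{j}$ times and that its neighbors flip $n_{\partial}$ times in total. Since $(z+1)u\leq1$, the product $W_{j}$ of the factors that depend on the trajectory of $j$ obeys
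\begin{equation}
e^{-1}a^{n_{j}+n_{\partial}}\leq W_{j}\leq1.\label{eq:weight}
\end{equation}
Condition on $x$, $y$ and all the other trajectories. The times of $n_{j}$ flips have volume $u^{n_{j}}/n_{j}!$, and the endpoints allow either $n_{j}=0$ or $n_{j}=1$. The normalization is therefore at least $ue^{-1}a^{1+n_{\partial}}$, and the conditional mean of $u^{-n_{j}}$ is at most $e^{2}a^{-1-n_{\partial}}/u$.

Now let $\nu$ be the largest mean number of flips of any spin, given only $x$ and $y$. It is finite, because the rates are bounded and $Q(x,y)>0$. Jensen's inequality gives
\begin{equation}
\nu\ln(1/u)\leq2+\ln(1/u)+\lambda(1+z\nu).
\end{equation}
Since $\ln(1/u)\geq3+(2z+1)\lambda$, it follows that $\nu\leq2$.

Suppose first that $u=u_{0}$. Starting from $x^{j}$ and adding one flip of $j$ at any time turns a path from $x$ to $y$ into a path from $x^{j}$ to $y$. Each new path arises in $n_{j}+1$ ways. By Eq.~\eqref{eq:weight} and Jensen's inequality,
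\begin{equation}
\frac{Q(x^{j},y)}{Q(x,y)}\geq\frac{u_{0}}{e}\left\langle \frac{a^{1+n_{j}+n_{\partial}}}{n_{j}+1}\right\rangle \geq\frac{u_{0}a^{2z+3}}{3e}\geq e^{1-K}.
\end{equation}
Evolving $y$ to time $t$ gives $p_{A}^{j}\geq e^{1-K}p_{A}$.

If instead $u=t-\tau$, we start from $x^{j}$ and keep all flip times. This gives $Q(x^{j},y^{j})\geq e^{-1}a^{2z+2}Q(x,y)$. The same conclusion follows, because $y$ and $y^{j}$ agree on $A$. Exchanging $x$ and $x^{j}$ proves Eq.~\eqref{eq:ratio}.

For numbers $p<p'\leq e^{K-1}p$, we have
\[
p'\ln\frac{p'}{p}=(p'-p)\ln\frac{p'}{p}+p\ln\frac{p'}{p}\leq K(p'-p).
\]
Terms with $p'\leq p$ are nonpositive, so the divergence is bounded by the total variation distance:
\begin{equation}
D(p_{A}^{j}\Vert p_{A})\leq K\,\Vert p_{A}^{j}-p_{A}\Vert_{\mathrm{TV}}.\label{eq:tv}
\end{equation}

\paragraph{Damage and response.}

Ferromagnetism enters through the standard monotone coupling \cite{Liggett}. Give each site an up clock and a down clock, both Poisson with unit rate, and attach a uniform mark in $[0,1]$ to each ring. At a ring, a spin opposed to the direction of the clock flips if the mark is below its current rate. By (ii), ordered configurations driven by the same clocks stay ordered. This remains true if the upper one has a larger $\theta$.

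Start two such copies from $x$ and $x^{j}$ at time $\tau$. The damage $\Gamma_{t}$ is the set of sites where they differ at time $t$. The distance in Eq.~\eqref{eq:tv} is at most the probability that the damage meets $A$, so
\begin{equation}
\Delta\leq K\int\mathrm{d}\mu\sum_{A\not\ni j}\Pr(\Gamma_{t}\cap A\neq\emptyset).\label{eq:damage}
\end{equation}

On the other hand, $\partial w_{j}/\partial\theta_{j}=-x_{j}w_{j}$. Because the copies are ordered, the flip changes the mean of $x_{i}(t)$ by $-2x_{j}\Pr(i\in\Gamma_{t})$. Differentiating the solution of the master equation therefore gives
\begin{equation}
\chi_{ij}(t)=2\int_{0}^{t}\mathrm{d}\tau\sum_{x}P_{\tau}w_{j}\Pr(i\in\Gamma_{t}).\label{eq:russo}
\end{equation}
This is a version of Russo's formula \cite{Russo}; related identities are known for damage spreading in equilibrium \cite{Coniglio}. Using $\Pr(\Gamma_{t}\cap A\neq\emptyset)\leq\sum_{i\in A}\Pr(i\in\Gamma_{t})$ in Eq.~\eqref{eq:damage} proves Eq.~\eqref{eq:main1}.

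One may prefer to add the probe to the field inside the Glauber rate. Then $-x_{j}\partial_{\theta_{j}}\ln w_{j}\geq2a$, and our upper bounds hold with an additional factor $1/(2a)$.

\paragraph{Convergence at all times.}

Equation~\eqref{eq:damage} counts the blocks that the damage reaches, whereas Eq.~\eqref{eq:russo} counts the spins. Reaching a distant block takes a long time, and noise soon erases damage that involves few spins. Information can therefore travel far only at the cost of a large response. To make this precise, set $\ell=120s$. We may assume $2\ell\leq r$, since $b_{r}\leq\ln2$ covers the finitely many smaller $r$. Distances are taken in the maximum norm.

A site becomes damaged only at one of its rings, and only if a neighbor is damaged. Damage thus travels along chains of rings at successively neighboring sites. Within time $s$, the mean number of chains from a given site with more than $\ell$ steps is at most
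\begin{equation}
\sum_{k>\ell}\frac{(2zs)^{k}}{k!}\leq e^{-\ell}.\label{eq:chains}
\end{equation}

Consider first the recent flips, with $\tau>t-s$. At most $4\ell N/r$ sites lie within distance $\ell$ of another block, and each is that close to at most three other blocks. Since $w_{j}\leq1$, these flips contribute at most
\begin{equation}
KNs\left(12\ell/r+e^{-\ell}\right)\leq CNr^{-1/3}\label{eq:recent}
\end{equation}
to Eq.~\eqref{eq:damage}.

Now take a flip with $\tau\leq t-s$. Fix a block $A$, and let $B$ consist of the sites within distance $\ell$ of it. We track a subset $\Gamma'$ of the damage, starting with $\Gamma'_{t-s}=\Gamma_{t-s}\cap B$. A site of $B$ joins $\Gamma'$ if it becomes damaged while a neighbor is in $\Gamma'$, and leaves when it heals. Once empty, $\Gamma'$ stays empty. If $\Gamma_{t}$ meets $A$, then either $\Gamma'_{t}\neq\emptyset$, or a chain of more than $\ell$ steps leads from $\Gamma_{t-s}$ to $A$.

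A ring with a mark below $a$ always heals a damaged site. Suppose that $|\Gamma'|\leq R$ at the start of a unit time interval. The set is erased if, during that interval, each of its sites rings exactly once, with such a mark, and no other adjacent site rings. Whatever the past, this has probability at least $\gamma^{R}$, where $\gamma=2ae^{-2(z+1)}$. Choose
\begin{equation}
R=\frac{\ln s}{2\ln(1/\gamma)},\qquad\text{so that }\gamma^{R}=s^{-1/2}.
\end{equation}

Examine the times $t-k$, for $k=1,\ldots,s$. To survive, $\Gamma'$ must either exceed size $R$ at $s/2$ or more of them, or start nonempty and escape at least $s/2$ chances of erasure. Applying Markov's inequality to the first alternative,
\begin{equation}
\begin{aligned}\Pr(\Gamma'_{t}\neq\emptyset)\leq{} & \frac{2}{Rs}\sum_{k=1}^{s}\langle|\Gamma_{t-k}\cap B|\rangle\\
 & +e^{-\sqrt{s}/2}\langle|\Gamma_{t-s}\cap B|\rangle.
\end{aligned}
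\end{equation}
Each site belongs to at most four of the sets $B$. Summing over blocks and adding the long chains from Eq.~\eqref{eq:chains}, we obtain
\begin{equation}
\sum_{A}\Pr(\Gamma_{t}\cap A\neq\emptyset)\leq\frac{\kappa}{s}\sum_{k=1}^{s}\langle|\Gamma_{t-k}|\rangle,
\end{equation}
with $\kappa=8/R+4se^{-\sqrt{s}/2}+se^{-\ell}\leq C/\ln r$.

Every term here is proportional to a mean damage size, which allows us to sum over an arbitrarily long past. By Eq.~\eqref{eq:russo}, the integral of $\langle|\Gamma_{t-k}|\rangle$ over these flips is at most $N\chi(t-k)/2$. They therefore contribute at most $K\kappa N\bar{\chi}/2$ to Eq.~\eqref{eq:damage}. Together with Eq.~\eqref{eq:recent}, this proves Eqs.~\eqref{eq:main2} and \eqref{eq:main3}. The final step, bounding a total influence by integrating over a bias, is familiar from the theory of monotone Boolean functions \cite{Friedgut}.

\paragraph{Optimality of the logarithm.}

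To prove Eq.~\eqref{eq:main4}, we build a ferromagnet that generates random bits, duplicates them and moves the copies apart. It uses von Neumann's multiplexing \cite{vonNeumann}, with expander wiring as in Pippenger's construction \cite{Pippenger}.

Consider circuits on a line of binary cells. At each step, each cell either copies itself or an adjacent cell, or takes the majority of the three. In particular, adjacent values can be exchanged. A location is one cell at one step. Locations are faulty independently, each with probability at most $\epsilon$. Following a given bit through the circuit, we call a nonfaulty location protected if its input, or two of its three inputs, are protected. Protected locations hold the value of that bit.

Such a circuit is realized with $z=8$ by two adjacent rows of spins, which hold the cells at alternate steps. During a step of duration $t_{0}$, a spin in the receiving row flips toward its prescribed value with $c_{j}=e^{-1}$. All other flips have $c_{j}=ea$. For small $a$ these rates obey (i)--(iii). Declare a location nonfaulty if both its clocks ring with a mark below $e^{-2}$ during its step, and neither rings with a mark below $e^{2}a$ during that step or the next. We may then take $\epsilon=2\exp(-t_{0}/e^{2})+4e^{2}at_{0}$ for all $\theta$, and this can be made arbitrarily small.

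For a fixed, sufficiently large odd $d$, there are $d$-regular graphs with arbitrarily many vertices $M$ whose nontrivial eigenvalues have modulus at most $d/10$ \cite{Friedman}. Let $U$ be a set of at most $M/4$ vertices, and let $d_{v}$ count the neighbors of vertex $v$ in $U$. Then
\[
\sum_{v}\left(d_{v}-d|U|/M\right)^{2}\leq(d/10)^{2}|U|.
\]
Consequently, at most $M/25$ vertices have $d_{v}\geq d/2$.

We simulate each location by $M$ branches, one for each vertex. From each input, branch $v$ receives the outputs of the $d$ branches neighboring $v$, and takes their majority. It then applies the original gate and makes the $3d$ copies of its result needed at the next step. An odd majority is a finite circuit of three-input majorities \cite{Post}, so a branch fits in $g$ cells, with $g$ depending only on $d$. Copies are transported by exchanges, and their paths are assigned to the receiving branch. Different branches then use disjoint sets of at most $G$ locations, with $G$ depending only on $M$ and $d$.

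Call a simulated location faulty if more than $M/8$ of its branches contain a fault. These events are independent. For $\epsilon\leq(256G)^{-2}$, their probability is at most $2^{M}(G\epsilon)^{M/8}\leq\epsilon^{M/16}$. Call a simulated location protected if all outputs of at least $3M/4$ of its branches are protected. Since $M/8+2M/25<M/4$, protection propagates by the same rule as before.

The simulation is itself a circuit of the same type, so we can iterate it. At level $k$, the width of a cell and the bound on its fault probability are
\begin{equation}
\xi_{k}=(gM)^{k},\qquad\epsilon_{k}=\epsilon^{(M/16)^{k}}.
\end{equation}
A protected cell is read by iterated majority. Let $r$ be the largest multiple of $2\xi_{k}$ not exceeding $\epsilon_{k}^{-1/2}$. Choose $M>32$ so large that $\ln(gM)/\ln(M/16)\leq\alpha$. Then $\xi_{k}=O[(\ln r)^{\alpha}]$ as $k\to\infty$.

Take $L=2r$ and run the following protocol in every pair of rows. In every second level-$k$ cell, one spin flips with $c_{j}=e^{-1}$ in both directions for unit time. This creates independent bits, each with entropy at least an absolute constant $h_{0}>0$. Each bit is promoted from level $l$ to level $l+1$ by copying it into $gM$ cells, using a level-$l$ circuit of bounded size. At level $k$ it is duplicated, and $O(r)$ steps of exchanges bring one copy into each half of the row.

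The probability that either copy of a given bit ends unprotected is $O(\sum_{l}\epsilon_{l}+r\epsilon_{k})$. For small $\epsilon$ and large $k$, Fano's inequality then bounds the entropy of the bit, given either half, by $h_{0}/4$. Two horizontally adjacent $r\times r$ blocks share $r^{2}/(2\xi_{k})$ bits. Their mutual information is at least the entropy of these bits minus the two conditional entropies, and hence at least $h_{0}r^{2}/(4\xi_{k})$. Thus $b_{r}\geq h_{0}/(16\xi_{k})$, which proves Eq.~\eqref{eq:main4}.

\paragraph{Oscillating field and the dynamical transition.}

The fields at which Eq.~\eqref{eq:main3} permits a large bias form a small set, which may depend on $L$ and $t$. The dynamical transition occurs at $\theta=0$, so this value needs separate attention. Let $m_{\pm}$ be the magnetizations at probes $\pm\eta$, with $0<\eta\leq1$ and standard deviations $\sigma_{\pm}$. Let $m$ be the magnetization at zero probe, and define
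\begin{equation}
\begin{aligned}2\delta_{1} & =\min_{\pm}|\langle m_{\pm}\rangle-\langle m\rangle|,\\
2\delta_{2} & =\big\langle\min_{\pm}|m-\langle m_{\pm}\rangle|\big\rangle+\sigma_{+}+\sigma_{-}.
\end{aligned}
\end{equation}
With $\delta=\min(\delta_{1},\delta_{2},1/2)$ and $h$ the binary entropy, we claim that
\begin{equation}
b_{r}(0)\leq\frac{C}{\eta\ln r}+h(\delta).\label{eq:zero}
\end{equation}
This remains useful when $\chi$ diverges. The quantity $\delta_{1}$ is small if the magnetization is continuous in the probe from at least one side. The quantity $\delta_{2}$ is small if the ensemble is split between the two sharply defined magnetizations selected by the probe.

To prove the claim, use Eq.~\eqref{eq:main3} to choose $\theta_{+}\in[0,\eta]$ and $\theta_{-}\in[-\eta,0]$ with $b_{r}(\theta_{+})+b_{r}(\theta_{-})\leq C/(\eta\ln r)$. Common clocks produce ordered configurations $X^{-}\leq X\leq X^{+}$ at probes $\theta_{-}$, $0$ and $\theta_{+}$, all lying between those at $\pm\eta$. Let $Z=\pm$ label whichever of $X^{\pm}$ is closer to $X$, and set $Y=X^{Z}$. For ordered configurations, the fraction of differing spins is half the difference in magnetization. Its mean for $X$ and $Y$ is therefore at most $\min(\delta_{1},\delta_{2})$.

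Since $\Delta$ is the divergence of a distribution from the product of its block marginals, discarding variables within blocks cannot increase it. Together with Fano's inequality at each site, this gives
\[
\Delta(X)\leq\Delta(X,Y)\leq\Delta(Y)+Nh(\delta).
\]
Conditioning on $Z$ lowers any entropy by an amount between $0$ and $\ln2$, so
\begin{equation}
\begin{aligned}\Delta(Y) & \leq\Delta(X^{+}|Z)+\Delta(X^{-}|Z)+(N/r^{2})\ln2\\
 & \leq\Delta(X^{+})+\Delta(X^{-})+(N/r^{2}+2)\ln2.
\end{aligned}
\end{equation}
After division by $N$, the last term is absorbed into $C/(\eta\ln r)$. This proves Eq.~\eqref{eq:zero}.

Finally, consider the continuous-time version of the model of Ref.~\cite{GelmanCohen}, started with all spins up. For every $T>0$, $H$ and $\omega$,
\begin{equation}
\lim_{r\to\infty}\;\sup_{t\geq0}\;\limsup_{L\to\infty}\,b_{r}(0)=0.\label{eq:cycle}
\end{equation}
To see this, let $f(\theta,t)$ be the limit of $\langle m\rangle$ as $L\to\infty$. By the chain estimate in Eq.~\eqref{eq:chains}, this limit is uniform in $\theta$ at fixed $t$, so $f$ is continuous in $\theta$. By monotonicity, $f$ cannot increase when $t$ advances by one period $t_{p}$. For a phase $\phi$ and integers $k\geq k_{0}$, the difference $f(\eta,\phi+kt_{p})-f(0,\phi+kt_{p})$ is thus at most
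\[
f(\eta,\phi+k_{0}t_{p})-\inf_{k}f(0,\phi+kt_{p}).
\]
This is made arbitrarily small by choosing first $k_{0}$ large and then $\eta$ small. Continuity handles the finitely many $k<k_{0}$. Since $f$ changes at a rate of at most $2$, a finite grid of phases suffices. Hence $\sup_{t}[f(\eta,t)-f(0,t)]\to0$ as $\eta\to0$, and Eq.~\eqref{eq:zero} gives Eq.~\eqref{eq:cycle}. A single finite receptive field therefore captures the whole entropic limit cycle to any prescribed accuracy, even at the transition.

\paragraph{Conclusions.}

We showed that in driven ferromagnets, the information missed by a local density estimator is bounded by a response function. This turns a one-sided estimate of nonequilibrium entropy into a two-sided one. It also gives convergence uniformly in time and size on average over the probe, with the optimal power of the logarithm, and convergence at zero probe for the polarized start in an oscillating field.

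These results are analytical, and we have not tested them numerically. The constants are conservative, and the interval in Eq.~\eqref{eq:bracket} may be wide at block sizes accessible to histograms. The sample size in Eq.~\eqref{eq:width} is exponential in $r^{2}$, and we do not prove that gradient training finds the best network. The example that saturates the logarithm uses engineered rates. Whether the uniform Ising model admits a power-law bound at all parameters remains open.

\begin{thebibliography}{99}
\bibitem{DiamantAriel} H. Diamant and G. Ariel, Perspective: Measuring physical entropy out of equilibrium, arXiv:2604.11953.
\bibitem{GelmanCohen} S. D. Gelman and G. Cohen, Nonequilibrium entropy from density estimation, arXiv:2405.04877.
\bibitem{Gacs} P. G\'acs, J. Stat. Phys. \textbf{103}, 45 (2001).
\bibitem{McAllester} D. McAllester and K. Stratos, Formal limitations on the measurement of mutual information, in \emph{Proc. AISTATS} (2020).
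\bibitem{Martiniani} S. Martiniani, P. M. Chaikin, and D. Levine, Phys. Rev. X \textbf{9}, 011031 (2019).
\bibitem{Avinery} R. Avinery, M. Kornreich, and R. Beck, Phys. Rev. Lett. \textbf{123}, 178102 (2019).
\bibitem{ArielDiamant} G. Ariel and H. Diamant, Phys. Rev. E \textbf{102}, 022110 (2020).
\bibitem{Sorkin} B. Sorkin, H. Diamant, and G. Ariel, Phys. Rev. Lett. \textbf{131}, 147101 (2023).
\bibitem{Nir} A. Nir, E. Sela, R. Beck, and Y. Bar-Sinai, Proc. Natl. Acad. Sci. USA \textbf{117}, 30234 (2020).
\bibitem{Rauscher} P. M. Rauscher, Entropy estimates from stochastic interpolants, arXiv:2609.18093.
\bibitem{Schlijper} A. G. Schlijper and B. Smit, J. Stat. Phys. \textbf{56}, 247 (1989).
\bibitem{ChenGrover} Y.-H. Chen and T. Grover, Markov length can diverge in systems whose universal physics is spatially Markovian, arXiv:2610.11235.
\bibitem{Saad} F. A. Saad, M. Cusumano-Towner, and V. K. Mansinghka, Estimators of entropy and information via inference in probabilistic models, in \emph{Proc. AISTATS} (2022).
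\bibitem{Wolf} M. M. Wolf, F. Verstraete, M. B. Hastings, and J. I. Cirac, Phys. Rev. Lett. \textbf{100}, 070502 (2008).
\bibitem{Kastoryano} M. J. Kastoryano and J. Eisert, Rapid mixing implies exponential decay of correlations, arXiv:1303.6304.
\bibitem{Brandao} F. G. S. L. Brand\~ao, T. S. Cubitt, A. Lucia, S. Michalakis, and D. P\'erez-Garc\'ia, Area law for fixed points of rapidly mixing dissipative quantum systems, arXiv:1505.02776.
\bibitem{Goldfeld} Z. Goldfeld, G. Bresler, and Y. Polyanskiy, Information storage in the stochastic Ising model, arXiv:1805.03027.
\bibitem{Paninski} L. Paninski, Neural Comput. \textbf{15}, 1191 (2003).
\bibitem{Atar} R. Atar and T. Weissman, IEEE Trans. Inf. Theory \textbf{58}, 1302 (2012).
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, 1985).
\bibitem{Russo} L. Russo, Z. Wahrsch. Verw. Gebiete \textbf{56}, 229 (1981).
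\bibitem{Coniglio} A. Coniglio, L. de Arcangelis, H. J. Herrmann, and N. Jan, Europhys. Lett. \textbf{8}, 315 (1989).
\bibitem{Friedgut} E. Friedgut, Combinatorica \textbf{18}, 27 (1998).
\bibitem{vonNeumann} J. von Neumann, in \emph{Automata Studies} (Princeton University Press, 1956), p.~43.
\bibitem{Pippenger} N. Pippenger, On networks of noisy gates, in \emph{Proc. 26th FOCS} (1985), p.~30.
\bibitem{Friedman} J. Friedman, Mem. Am. Math. Soc. \textbf{195}, no.~910 (2008).
\bibitem{Post} E. L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic} (Princeton University Press, 1941).
\end{thebibliography}

\end{document}
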